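\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\arctanh}{\operatorname{arctanh}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\mm}{\mathfrak{m}}

\begin{document}

\title{Positivity of the Annealed Complexity of the Bethe Lattice Spin Glass}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The annealed complexity of the Bethe lattice spin glass is proved to be strictly positive at every temperature below the critical one and for every connectivity $k+1\geq 3$. The objects counted are the exact solutions of the Bethe equations, in a random field that is sent to zero after the thermodynamic limit. The couplings are bounded and symmetric and have a density. The main tool is a local deformation of the couplings that carries solutions into solutions. Applied to the equilibrium states, it increases their annealed weight exponentially unless they are replica symmetric, and replica symmetry is shown to be impossible. No ansatz on the structure of the states is made.
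\end{abstract}

\section{Introduction}

In the cavity method \cite{MP} a state of a spin glass on a random regular graph is described by a solution of the Bethe, or belief propagation, equations. The exponential growth rate of the number of solutions is the complexity. Rizzo \cite{R} built a cavity theory for it, in a quenched and an annealed version, which reduces at high connectivity to the Bray--Moore theory of the Sherrington--Kirkpatrick model \cite{BM,ABM}. The theory involves an auxiliary field $z$, and its replica-symmetric solution, with $z=0$, gives zero total complexity. The evidence in \cite{R} for a non-trivial answer consists of population dynamics at a few values of the parameters and of a series expansion at $k=2$, which gives an annealed complexity of order $(T_c-T)^6$. The limit $T\to0$ was studied along the same lines in \cite{PR}. All these results rest on the hypotheses of the cavity method.

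The rigorous results known to us do not decide whether the complexity is positive. Coja-Oghlan and Perkins \cite{CP} decomposed the Gibbs measure into states that solve the Bethe equations approximately, but the number of these states may grow arbitrarily slowly with the size. Watanabe \cite{W} counted the complex solutions on any graph and found exponentially many real ones; his lower bound, however, comes from negative messages, which do not correspond to real fields. Kac--Rice computations for the TAP equations \cite{FMM,B} concern fully connected Gaussian models. The counts of configurations stable against spin flips \cite{D,PPR} concern different objects.

In this work we prove that the annealed complexity is positive in the whole low temperature phase, at any finite connectivity.

\subsection{The Model and the Result}

There are $N$ sites with $d=k+1\geq3$ half-edges each, and the half-edges are matched uniformly at random. Loops and multiple edges are kept. The couplings $\theta_e=\tanh\beta J_e$ are independent with an even density $p$. We assume that $|\theta|\leq\theta_*<1$, and that $p$ is smooth and positive on some open interval $I$. Examples are $J$ uniform on $[-1,1]$, and $J=\pm1$ smeared uniformly over an interval of arbitrarily small width.

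Fields are measured in units of the temperature. Each site carries an independent centred Gaussian field $b_i$ of variance $s^2$. The Bethe equations are
\begin{equation}
h_{i\to j}=b_i+\sum_{l\in\partial i\setminus j}u(\theta_{il},h_{l\to i}),\qquad u(\theta,h)=\arctanh(\theta\tanh h).
\label{bethe}
\end{equation}
Let $\mathcal N$ be the number of their solutions in real fields, and let
\[
\Sigma_{ann}(s)=\limsup_{N\to\infty}\frac1N\ln\E\,\mathcal N .
\]
The condition $T<T_c$ reads $k\,\E\theta^2>1$.

\medskip\noindent
{\bf Theorem.} {\it If $k\,\E\theta^2>1$, there are $\Sigma_0>0$ and $s_0>0$, depending only on $k$ and $p$, such that
\[
\Sigma_{ann}(s)\geq\Sigma_0\qquad\text{for all }0<s<s_0 .
\]}

The field only gives a width to the delta functions that enforce eq.~(\ref{bethe}). The bound does not deteriorate as it is removed.

\subsection{Outline of the Argument}

The average $\E\mathcal N$ is an integral over couplings and magnetizations (section \ref{sec:count}). The equilibrium states of typical samples (section \ref{sec:states}) contribute to it a weight of at least $e^{-o(N)}$, up to corrections that vanish with $s$. We show that this contribution is not a stationary point.

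Two adjacent sites have $2k+1$ couplings and send $2k$ messages to the rest of the graph. Hence there is a curve of couplings along which these messages do not change. Moving along it turns a solution for one sample into a solution for another. In an equilibrium state the couplings are biased by a reweighing factor $\rho$. If $\rho$ varies along the curves, a small motion increases the annealed weight exponentially (section \ref{sec:flow}). If it does not, the states are replica symmetric (section \ref{sec:rho}). This contradicts their stability, because every replica-symmetric solution is unstable below $T_c$ (section \ref{sec:rs}).

Below, $C$ denotes constants independent of $N$, $s$ and of the auxiliary parameters; a subscript indicates a further dependence. We set $J_*=\arctanh\theta_*$.

\section{The Average Number of Solutions}
\label{sec:count}

\subsection{Local Fields and the Hessian}

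We use as unknowns the total local fields $S_i$, with $m_i=\tanh S_i$ and $v_i=1-m_i^2$. On an edge $e=ij$ the equations
\[
u_{j\to i}=u(\theta_e,S_j-u_{i\to j}),\qquad u_{i\to j}=u(\theta_e,S_i-u_{j\to i})
\]
have a unique and smooth solution, because $|\partial_hu|\leq\theta_*$. Thus $h_{i\to j}=S_i-u_{j\to i}$ is defined for every $S\in\mathbb R^N$, and eq.~(\ref{bethe}) is equivalent to
\[
\Phi_i(S)\equiv S_i-\sum_{j\in\partial i}u_{j\to i}=b_i .
\]

The pair measure proportional to $(1+\theta_e\sigma_i\sigma_j)e^{h_{i\to j}\sigma_i+h_{j\to i}\sigma_j}$ has magnetizations $m_i,m_j$. Let $c_e$ be its correlation coefficient. At fixed $S$ it is strictly increasing in $\theta_e$. Moreover $\partial u_{j\to i}/\partial h_{j\to i}=c_e\sqrt{v_j/v_i}$, whence $|c_e|\leq\theta_*$. Differentiating the two edge equations we find $D\Phi=v^{-1/2}Kv^{1/2}$, where
\begin{equation}
K=1+\sum_{e=ij}\frac{c_e^2(E_{ii}+E_{jj})-c_e(E_{ij}+E_{ji})}{1-c_e^2}
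\label{K}
\end{equation}
and the $E_{ij}$ are matrix units. This is the normalized Bethe Hessian of Watanabe and Fukumizu \cite{WF}. If $\gamma_s$ is the Gaussian density of the vector $b$, the area formula gives
\begin{equation}
\E\mathcal N=\E\int\gamma_s(\Phi(S))\,|\det K|\,dS .
\label{KR}
\end{equation}

\subsection{Removing the Small Eigenvalues}

A few very small eigenvalues could make $\det K$ exponentially smaller than its local approximation. Here we show that this does not affect the average. Let $\Lambda=\{S:\ |S_i|\leq3dJ_*+1\ \forall i\}$. Then for $0<\eta\leq1$
\begin{equation}
\E\int_\Lambda\gamma_s(\Phi)\,|\det(K+\mathrm i\eta)|\,dS\ \leq\ e^{C_s\eta^{1/d}N}\,\E\mathcal N .
\label{reg}
\end{equation}

To prove this we fix $S\in\Lambda$ and expand in principal minors:
\begin{equation}
|\det(K+\mathrm i\eta)|\leq\sum_A\eta^{|A|}\,|\det K_{A^c}| .
\label{minors}
\end{equation}
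We call a set $H$ of $2r$ half-edges closed if it is matched within itself. In that case let $K^0$ be the matrix (\ref{K}) with these $r$ edges deleted. For $X\subset H$ let $D_X$ be the diagonal matrix that counts the half-edges of $X$ at each site, and let
\[
R_H=\max_{X\subset H,\ |X|\ \rm even}|\det(K^0-D_X)| .
\]

{\it The minors are bounded by $R_H$.} Let $H$ consist of the edges that touch $A\neq\emptyset$. The sites of $A$ are isolated in $K^0$, so $\det K_{A^c}=\det(K^0+\operatorname{diag}a)$. Here $a$ is bounded and supported on the sites outside $A$ that touch $H$. The determinant is affine in each $a_i$, and we interpolate from the values $a_i\in\{0,-1\}$. This gives $|\det K_{A^c}|\leq C^r|\det(K^0-1_U)|$ for some set $U$ of such sites. Take one half-edge of $H$ at each site of $U$. If $|U|$ is odd, add three half-edges at one site of $A$, which multiplies the determinant by $-2$. Therefore
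\begin{equation}
|\det K_{A^c}|\leq C^rR_H .
\label{up}
\end{equation}

{\it $R_H$ is bounded by the average determinant.} Condition on $H$ being closed and on the matching and couplings outside $H$. The matching inside $H$ is uniform. The maximizing set $X$ is therefore closed with probability $\binom{r}{|X|/2}/\binom{2r}{|X|}\geq4^{-r}$.

The function $\prod_{e\subset H}(1-c_e^2)\det K$ is a polynomial of degree at most two in each $c_e$, $e\subset H$. Indeed, the $2\times2$ block of $e$ in eq.~(\ref{K}) has determinant $-c_e^2/(1-c_e^2)$. When $c_e\to\infty$ the block tends to $-E_{ii}-E_{jj}$, also for a loop. Hence, if $X$ is closed, the coefficient of $\prod_{e\subset X}c_e^2$ is $\pm\det(K^0-D_X)$.

At fixed $S$ the $c_e$ are independent and have no atoms. By compactness, $\E|a_0+a_1c_e+a_2c_e^2|\geq C^{-1}\max_j|a_j|$ uniformly on $\Lambda$. Applying this one edge at a time, we see that the conditional average of $|\det K|$ is at least $C^{-r}R_H$. On $\Lambda$, changing the edges inside $H$ changes $\gamma_s(\Phi)$ by a factor of at most $C_s^r$. Thus
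\begin{equation}
\E\big[1_{H\,\rm closed}\,\gamma_s(\Phi)R_H\big]\leq C_s^r\,\E\big[1_{H\,\rm closed}\,\gamma_s(\Phi)|\det K|\big].
\label{down}
\end{equation}

A given $H$ arises from at most $4^r$ sets $A$, and they all have $|A|\geq r/d$. Every graph has $\binom{dN/2}{r}$ closed sets of size $2r$. By eqs.~(\ref{KR}) and (\ref{minors})--(\ref{down}), the left side of (\ref{reg}) is at most $\sum_r\binom{dN/2}{r}(C_s\eta^{1/d})^r\,\E\mathcal N$. This proves the claim.

\subsection{The Determinant on the Tree}

Let $\tilde K$ be the operator (\ref{K}) on the universal cover of the graph, and let $\nu_i$ be its spectral measure at a lift of $i$. On a finite tree, $K$ is the inverse of the correlation matrix whose entries are the products of the $c_e$ along paths. Exhausting the cover by finite trees, we get $\tilde K\geq0$ and $\int\lambda^{-1}d\nu_i\leq1$. We define
\[
N\Gamma(c)=\sum_i\int\ln\lambda\,d\nu_i(\lambda)+\sum_e\ln(1-c_e^2).
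\]
For fixed $\eta>0$, the function $\ln|\lambda+\mathrm i\eta|$ can be approximated uniformly by polynomials on the spectrum. Also $0\leq\ln|\lambda+\mathrm i\eta|-\ln\lambda\leq\eta/\lambda$ for $\lambda>0$. Hence, on any locally tree-like sequence of graphs and uniformly in $c$,
\begin{equation}
-o(N)\leq\ln|\det(K+\mathrm i\eta)|+\sum_e\ln(1-c_e^2)-N\Gamma(c)\leq\eta N+o(N).
\label{det}
\end{equation}

For a directed edge $e=(i\to j)$, consider the operator (\ref{K}) on the branch behind $i$. Write the $ii$ element of its resolvent at $-\eta$ as $1-g_e(\eta)$, so that $0\leq g_e\leq1$. Schur's formula gives
\[
\frac{g_e}{1-g_e}=\eta+\sum_{e'}\frac{c_{e'}^2g_{e'}}{1-c_{e'}^2g_{e'}},
\]
where $e'$ runs over the $k$ edges that feed into $e$.

Starting from $g=1$ and iterating $n$ times amounts to a Dirichlet condition at depth $n$. The result decreases to $g_e(\eta)$ as $n\to\infty$, and it increases with $\eta$. Let $g_e^{(n)}$ be its value at $\eta=0$. This is a Lipschitz function of finitely many $c$'s, and exchanging two infima gives
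\begin{equation}
g_e^{(n)}\downarrow g_e(0^+).
\label{gn}
\end{equation}

Now replace $\ln\lambda$ by $\ln(\lambda+\eta)$ in $N\Gamma$. The sum over one lift of each site is a trace, so the derivative with respect to $c_e$ involves only the $2\times2$ block of the resolvent on a lift of $e$. In terms of the two branches it equals
\[
\partial_{c_e}\ln(1-c_e^2g_eg_{\bar e})=-\frac{2c_eg_eg_{\bar e}}{1-c_e^2g_eg_{\bar e}},
\]
where $\bar e$ is the reversed edge and the $g$'s are held fixed. We integrate along a segment and let $\eta\to0$. If $\max_e|c'_e-c_e|\leq\delta$, we obtain
\begin{equation}
|\Gamma(c')-\Gamma(c)|\leq C\delta\,\big(\bar g^{(n)}(c)+C_n\delta\big),
\label{lip}
\end{equation}
where the bar denotes the average over directed edges.

\section{The Equilibrium States}
\label{sec:states}

In this section the external field is zero. We construct approximate solutions from the Gibbs measure. Creating a random number of cavities follows \cite{CP}, and the pinning argument is that of \cite{M,RT}.

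\subsection{Cavities and Pinning}

Let $L=\lfloor\sqrt N\rfloor$, and let $\ell_1,\ell_2$ be independent and uniform in $\{1,\dots,L\}$. We delete the last $\ell_1$ sites with their edges. We then delete random edges until $dN/2-dL-\ell_2$ remain. The resulting graph $B$ is a uniform partial matching. Its set $F$ of free half-edges has at least $dL$ elements. For $x\in F$, $\sigma_x$ is the spin at the site of $x$, and
\[
\sigma\cdot\sigma'=|F|^{-1}\sum_{x\in F}\sigma_x\sigma'_x .
\]

Let $\langle\cdot\rangle$ be the Gibbs measure of $B$. We sample a configuration from it and pin each spin to its sampled value independently with probability $\varepsilon$. The conditional measure $\langle\cdot\rangle_\alpha$ is called the state $\alpha$, and we put $t_x=\langle\sigma_x\rangle_\alpha$.

Let $\chi_N(\varepsilon)$ be the mean of $1-\langle\sigma_i\rangle_\alpha^2$ over the sites and all the randomness. It is non-increasing in $\varepsilon$. We pass to a subsequence of sizes along which $\chi_N\to\chi$ at all rational points. We choose $\varepsilon_N\to0$ so slowly that
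\begin{equation}
\varepsilon_N\geq N^{-1/4},\qquad\chi_N(\varepsilon_N)\to\chi(0^+).
\label{slow}
\end{equation}
From now on $\alpha$ is defined with a rate uniform in $[\varepsilon_N,2\varepsilon_N]$.

The sum over $x\in F$ of the conditional entropies of $\sigma_x$ is at most $|F|\ln2$. Minus its derivative with respect to the rate is at least $d^{-1}\sum_{x,y\in F}\mathcal I_{xy}$, where $\mathcal I_{xy}$ is the mean mutual information of $\sigma_x,\sigma_y$ in $\alpha$. Hence $\mathcal I_{xy}$ is on average $O(1/(\varepsilon_N|F|))=o(1)$. By Pinsker's inequality the covariances vanish on average. So in the state $\alpha$ both $\sigma^1\cdot\sigma^2$, for two replicas, and $\sigma\cdot t$ concentrate at $t\cdot t$.

For any measure $[\,\cdot\,]$ on the spins and any number $f$,
\begin{equation}
\frac1{|F|^n}\sum_{x_1,\dots,x_n}\Big(\Big[\prod_a\sigma_{x_a}\Big]-f\prod_at_{x_a}\Big)^2=[(\sigma^1\cdot\sigma^2)^n]-2f\,[(\sigma\cdot t)^n]+f^2(t\cdot t)^n .
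\label{ov}
\end{equation}
Taking $[\,\cdot\,]=\langle\cdot\rangle_\alpha$ and $f=1$, we conclude that any fixed number of random free half-edges have asymptotically independent spins in $\alpha$.

We set $S^0_i=\arctanh\langle\sigma_i\rangle_\alpha$ at the unpinned sites of $B$, and $S^0_i=0$ at the remaining $o(N)$ sites. Note that $|S_i^0|\leq dJ_*$.

\subsection{The Reweighing Factor}

Take a fixed finite tree of new sites of degree $d$. Attach its dangling edges to random elements of $F$, which we call terminals. Let $\vartheta$ be the vector of its couplings, and let $P(\vartheta)=\prod_ep(\theta_e)$. We define
\[
Z_\vartheta(t)=\Big\langle\prod_{ij\ \rm inner}(1+\theta_{ij}\sigma_i\sigma_j)\prod_{a}(1+\theta_at_a\sigma_{i(a)})\Big\rangle_{\rm unif},
\]
where the average is over uniform new spins and $i(a)$ is the new site attached to terminal $a$. This is a multi-affine even function of $t$. If $\pi$ is the Gibbs marginal of $B$ on the terminals, we write $Z_\vartheta(\pi)$ for the $\pi$-average of $Z_\vartheta(\sigma)$.

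The attachment shifts $\ell_1$ and $\ell_2$ by constants. Up to $o(1)$ in total variation, the enlarged graph is therefore a copy of $B$ seen from a random site or edge. With high probability no new site is pinned. The attachment multiplies the probability of the state $\alpha$ by
\[
\frac{\langle Z_\vartheta(\sigma)\rangle_\alpha}{\langle Z_\vartheta(\sigma)\rangle}=\frac{Z_\vartheta(t)}{Z_\vartheta(\pi)}+o(1),
\]
which is bounded above and below. By the asymptotic independence, the new state restricted to the tree is the Ising model with boundary fields $\arctanh t_a$, up to $o(1)$. For the same reason, the empirical law $\mm$ of the $t_x$, $x\in F$, changes by $o(1)$.

We pass to a further subsequence along which two families of laws converge. The first is the joint law of $\mm$ and of the neighbourhood of a random site, marked with $(\theta,S^0)$. Its limit $\mu$ is invariant under the automorphisms of the $d$-regular tree. The second is the law of $(\mm,t,\pi)$ for any number of random terminals. We denote the limiting expectation by $\E_0$; under it the $t_a$ are independent with law $\mm$, given $\mm$. We have shown that
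\begin{equation}
\E_\mu\,\psi(\mm,\vartheta,t)=\int P(\vartheta)\,\E_0\Big[\psi(\mm,\vartheta,t)\,\frac{Z_\vartheta(t)}{Z_\vartheta(\pi)}\Big]d\vartheta .
\label{cav}
\end{equation}
On the left, $t_a$ is the hyperbolic tangent of the cavity field that enters the finite tree at $a$.

We have also shown that the Bethe equations with $b=0$ hold exactly under $\mu$. Hence $\|\Phi(S^0)\|^2=o(N)$ in probability. The state $\alpha$ converges locally to the Markov chain on the tree defined by this solution. The reweighing factor is
\[
\rho(\vartheta,t)=Z_\vartheta(t)\,\E_0\big[1/Z_\vartheta(\pi)\,\big|\,t\big].
\]
It is real analytic in $\vartheta$ on the whole cube $|\theta_e|<1$, inside the support of $P$ or not.

\subsection{Stability}

Consider a Markov chain of spins on a tree with root $o$, and reveal each spin independently with probability $\varepsilon$. We define
\[
D(\varepsilon)=\frac{\Var\,\E[\sigma_o|\text{revealed spins}]}{\Var\sigma_o}.
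\]
If $w_\pm$ are the probabilities of $\sigma_o=\pm1$ and $Q_\pm$ the conditional laws of the observations, then
\begin{equation}
D=w_+w_-\int\frac{(dQ_+-dQ_-)^2}{w_+dQ_++w_-dQ_-}.
\label{lecam}
\end{equation}
Thus a bounded field on the root changes $D$ by a bounded factor.

We pin further spins in the state $\alpha$, at a fixed rational rate $\varepsilon$. This lowers the mean variance of a spin by at most $\chi_N(\varepsilon_N)-\chi_N(2\varepsilon)$, for large $N$. Use only the new pins within a fixed distance of a site, let $N\to\infty$, and then let the distance grow. By eq.~(\ref{slow}),
\begin{equation}
\E_\mu D(\varepsilon)\leq C\,\big(\chi(0^+)-\chi(2\varepsilon)\big)\longrightarrow0\qquad(\varepsilon\to0).
\label{stab}
\end{equation}
The same conclusion holds if only one branch is observed. By eq.~(\ref{lecam}) it also holds for the cavity chain of that branch.

Let $\bar\sigma_i=(\sigma_i-m_i)/\sqrt{v_i}$. The observation $\varepsilon^{-1}\bar\sigma_i1_{i\ \rm revealed}$ equals $\bar\sigma_i$ plus an uncorrelated noise of variance $1/\eta$, where $\eta=\varepsilon/(1-\varepsilon)$. On a finite tree, the best linear estimate of $\bar\sigma_o$ from these observations has mean square error $(K+\eta)^{-1}_{oo}$. Exhausting a branch, we find that $g_e(\eta)$ is at most the value of $D(\varepsilon)$ for that branch. Eqs.~(\ref{gn}) and (\ref{stab}) give
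\begin{equation}
\E_\mu\,g_e^{(n)}\longrightarrow0\qquad(n\to\infty).
\label{gzero}
\end{equation}

\section{Deforming the Solutions}
\label{sec:flow}

From now on $\rho$ refers to the tree with two adjacent inner sites and $2k$ terminals, so that $\vartheta$ has $2k+1$ components. Let $m_a(\vartheta,t,b)$ be the magnetization of terminal $a$ when the two inner sites carry fields $b$. We define a vector field $V$ in the variables $\vartheta$ by
\begin{equation}
V\cdot\nabla\psi=\det(\nabla m_1,\dots,\nabla m_{2k},\nabla\psi),\qquad\nabla=\nabla_\vartheta .
\label{V}
\end{equation}
It leaves all the $m_a$ unchanged. In this section we show that the theorem follows unless
\begin{equation}
V\cdot\nabla\rho=0\quad\text{at $b=0$, for all $\vartheta$ and almost all $t$.}
\label{stat}
\end{equation}

\subsection{The Flow}

Suppose that (\ref{stat}) fails. By analyticity it fails on a set of positive measure with $\vartheta\in I^{2k+1}$. For a smooth function $\zeta(\vartheta,t)$ with compact support in $I^{2k+1}\times(-1,1)^{2k}$, we put
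\[
\Psi(\vartheta,t,b)=P^{-1}\nabla\cdot(P\zeta V).
\]
By eq.~(\ref{cav}) and an integration by parts, $\zeta$ can be chosen so that
\begin{equation}
\E_\mu\Psi=-\E_0\int P\,\zeta\,V\cdot\nabla\rho\;d\vartheta=2\Delta>0 .
\label{gain}
\end{equation}

We return to the finite graph and consider the measure
\[
d\mathcal M=\gamma_s(\Phi)\,dS\prod_e\frac{p(\theta_e)\,d\theta_e}{1-c_e^2}.
\]
Take a directed edge whose two ends and $2k$ further neighbours are distinct. On these $2k+2$ sites we replace the variables $S$ by the values $b$ of $\Phi$ at the inner sites and the cavity fields $h_a=\arctanh t_a$ of the terminals. This is the map $\Phi$ of the small tree. It is a diffeomorphism, with Jacobian $\prod(1-c_e^2)^{-1}$ over the $2k+1$ edges.

In these coordinates let $\zeta V$ act on $\vartheta$ alone. It fixes $S_a$ and $h_a$ at every terminal, and therefore the messages that the terminals receive. Thus it preserves the whole vector $\Phi$, and also the $c_e$ of all other edges. Its divergence with respect to $\mathcal M$ is exactly $\Psi$.

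Let $\varphi_\tau$ be the flow of the sum of these vector fields over all such directed edges. It preserves $\Phi$, and its divergence is $dN\bar\Psi$, with $\Psi=0$ on the remaining edges. We start it from $|S_i|\leq dJ_*+1$. Since $|S_i-\Phi_i|\leq dJ_*$, it stays in $\Lambda$. The vector field is local and smooth, so each $\theta_e$, $S_i$, $c_e$ and each value of $\Psi$ changes by at most $C\tau$.

\subsection{The Weight of an Equilibrium State}

Consider a locally tree-like sample and a point $S^0$ with $|S_i^0|\leq dJ_*$ and $\|\Phi(S^0)\|^2=o(N)$. Let $c^0=c(S^0)$, and let $U$ be the cube $\|S-S^0\|_\infty\leq s^{3/5}$. We claim that for small $s$
\begin{equation}
e^{N\Gamma(c^0)}\int_U\gamma_s(\Phi)\prod_e(1-c_e^2)^{-1}dS\geq e^{-Cs^{1/5}N-o(N)} .
\label{vol}
\end{equation}

Let $Q=D\Phi(S^0)$ and $A=(Q^TQ+s^{1/2})^{-1/2}$. We substitute $S=S^0+sA\xi$, with $\xi$ a standard Gaussian vector:
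\[
\int_U\gamma_s(\Phi)\,dS=\det A\;\,\E_\xi\Big[1_U\exp\tfrac12\big(\|\xi\|^2-\|\Phi\|^2/s^2\big)\Big].
\]
On $U$ the Taylor remainder of each $\Phi_i$ is $O(s^{6/5})$. Since $\|QA\|\leq1$, we have $\|\Phi\|/s\leq\|\xi\|+Cs^{1/5}\sqrt N+o(\sqrt N)$.

Each coordinate of $sA\xi$ has standard deviation at most $s^{3/4}$. \v{S}id\'ak's inequality \cite{S} states that the probability that a centred Gaussian vector lies in a symmetric box is at least the product of the marginal probabilities. So $U$ has probability at least $(1-s)^N$. The event $\|\xi\|>2\sqrt N$ has probability at most $e^{-N/2}$. Hence the last expectation is at least $e^{-Cs^{1/5}N-o(N)}$.

A minor of $Q$ of order $N-j$ is at most $C^j$ times the same minor of $K$ in absolute value, because $Q=v^{-1/2}Kv^{1/2}$. The Cauchy--Binet formula then gives $(\det A)^{-1}\leq|\det(K+\mathrm iCs^{1/4})|$. Finally $|c_e-c_e^0|\leq Cs^{3/5}$ on $U$. The upper bound in eq.~(\ref{det}) now yields eq.~(\ref{vol}).

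\subsection{The Gain in Complexity}

Fix $\kappa>0$. Since $\bar\Psi$ is bounded, eq.~(\ref{gain}) shows that $\bar\Psi\geq\Delta$ at $S^0$ with probability bounded away from zero. By eq.~(\ref{gzero}) and Markov's inequality, we can choose $n$ so that the joint event
\[
\bar\Psi\geq\Delta,\qquad\bar g^{(n)}\leq\kappa
\]
still has probability bounded away from zero. We may also require that the graph be locally tree-like and that $\|\Phi(S^0)\|^2=o(N)$.

For each sample that admits such a point we select one; there are finitely many candidates, so this can be done measurably. Let $\mathcal A$ be the set of pairs $(\theta,S)$ with $S$ in the corresponding cube $U$. We restrict the left side of eq.~(\ref{reg}) to $\varphi_\tau\mathcal A$, use the lower bound in eq.~(\ref{det}), and change variables:
\[
\E\int_\Lambda\gamma_s(\Phi)|\det(K+\mathrm i\eta)|\,dS\geq e^{-o(N)}\,\E_{\rm graph}\int_{\mathcal A}\exp\Big(N\,\Gamma\circ\varphi_\tau+dN\!\int_0^\tau\bar\Psi\circ\varphi_{\tau'}\,d\tau'\Big)\,d\mathcal M .
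\]
Put $\delta=\tau+s^{3/5}$. Along the flow $\bar\Psi\geq\Delta-C\delta$, and eq.~(\ref{lip}) gives $\Gamma\circ\varphi_\tau\geq\Gamma(c^0)-C\delta(\kappa+C_n\delta)$. The remaining integral is bounded by eq.~(\ref{vol}). We use eq.~(\ref{reg}), let $N\to\infty$ along the subsequence, and then let $\eta\to0$ at fixed $s$:
\[
\Sigma_{ann}(s)\geq d\Delta\tau-C\kappa\delta-C_n\delta^2-Cs^{1/5}.
\]
We choose $\kappa$ with $C\kappa\leq d\Delta/4$, which fixes $n$. We then choose $\tau>0$ with $C_n\tau\leq d\Delta/4$. For all small $s$ the right side exceeds $\Sigma_0=d\Delta\tau/4$.

It remains to exclude (\ref{stat}), which is done in the next two sections.

\section{Instability of the Replica-Symmetric Solutions}
\label{sec:rs}

Consider a random solution of the zero-field cavity recursion on a rooted tree in which each site has $k$ children. We call it replica symmetric if there is a law $\mm$ with the following property. For every $n$, the couplings of the first $n$ generations and the cavity magnetizations of generation $n$ are all independent, with laws $p$ and $\mm$. We shall prove that for every such solution
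\begin{equation}
k\,\E\theta^2>1\quad\Longrightarrow\quad\inf_{\varepsilon>0}\E D(\varepsilon)>0 .
\label{unst}
\end{equation}
This is a form of the instability found near $T_c$ by Thouless \cite{T}. The first step below uses a linear estimator of the Kesten--Stigum type, as in \cite{EKPS}. In this section constants may depend on $\mm$, but not on $n$ unless indicated.

\subsection{Amplification of a Small Signal}

Let $r_x$ be the covariance of $\sigma_o$ and $\sigma_x$ in the chain obtained by removing everything below $x$. It is independent of the branch below $x$. The covariance of two spins is four times the determinant of their table of probabilities. A bounded field on $\sigma_x$ changes this determinant only through the normalization. Therefore the following ratios are bounded above and below by positive constants, whenever the denominators are non-zero:
\begin{itemize}
\item $\hat r_x/r_x$, where $\hat r_x$ is the correlation coefficient of $\sigma_o,\sigma_x$ in the full chain;
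\item $B_x/r_x$, where $\E[\sigma_o|\sigma_x]=A_x+B_x\sigma_x$;
\item $r_x/(\theta_xr_y)$, where $x$ is a child of $y$ and $\theta_x$ is the coupling between them.
\end{itemize}
We put $W_n=\sum_{|x|=n}\E r_x^2$.

For $|x|=n$, let $Y_x$ be the conditional mean of $\bar\sigma_x$ given the spins revealed in the branch rooted at $x$, and let $\delta_x=\Var Y_x$. Then $\E[Y_x|\sigma_x]=\delta_x\bar\sigma_x$. By the Markov property, $\Cov(Y_x,\bar\sigma_o)=\hat r_x\delta_x$, and $|\Cov(Y_x,Y_{x'})|\leq\delta_x\delta_{x'}$ for $x\neq x'$. Using the estimator $Y=\sum_x\hat r_xY_x$, we find
\[
D\geq2\Cov(Y,\bar\sigma_o)-\Var Y\geq\sum_x\hat r_x^2\delta_x-\sum_{x\neq x'}\delta_x\delta_{x'} .
\]
By eq.~(\ref{lecam}), $\delta_x$ is within a constant factor of the value $D_x$ of $D$ in the cavity chain of the branch. The $D_x$ are independent copies of $D$, and $D_x$ is independent of $r_x$. Hence
\[
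\E D\geq C^{-1}W_n\,\E D-Ck^{2n}(\E D)^2 .
\]
Since $\E D\geq\varepsilon>0$, eq.~(\ref{unst}) follows as soon as $W_n$ is unbounded.

\subsection{Growth of the Susceptibility}

If $\mm=\delta_0$, then $W_n=(k\,\E\theta^2)^n\to\infty$. Otherwise the messages $u$ are symmetric and have positive variance. Let $t_o$ be the magnetization of the root, and let $\partial_xt_o$ be half its change when the sign of $\theta_x$ is reversed. We define
\[
I_n=\sum_{|x|=n}\E(\partial_xt_o)^2 .
\]
For any site $y$ we have $t_o=A_y+B_y\tanh S_y$, where $S_y$ is the total field on $y$, and $A_y,B_y$ do not depend on the branch below $y$. It follows that $I_{n+1}\leq CW_n$ and $I_1>0$.

The signs of the couplings of generation $n+1$ are uniform and independent of the other independent variables. We expand $t_o$ in products of these signs, with coefficients $\hat t_X$ indexed by sets $X$ of sites. Reversing $\theta_y$, for $|y|=n$, has the same effect on $t_o$ as reversing the couplings of all the children of $y$. If $X_y$ is the set of children of $y$ in $X$, then
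\[
I_{n+1}-I_n=\sum_X\E\hat t_X^{\,2}\sum_{|y|=n}\big(|X_y|-1_{|X_y|\ \rm odd}\big)\geq\sum_{|y|=n}\E(\partial_a\partial_{a'}t_o)^2,
\]
where $a,a'$ are the first two children of $y$.

Write $S_y=h+u_a+u_{a'}$. A direct computation gives
\[
\partial_a\partial_{a'}t_o=\frac{-B_y\sinh2h\,\sinh2u_a\,\sinh2u_{a'}}{[\cosh2h+\cosh2(u_a+u_{a'})]\,[\cosh2h+\cosh2(u_a-u_{a'})]} .
\]
The messages $u_a,u_{a'}$ are independent of each other and of $(r_y,h)$. Hence
\[
\E(\partial_a\partial_{a'}t_o)^2\geq C^{-1}\E[\theta_y^2r_z^2h^2],
\]
where $z$ is the parent of $y$.

The field $h$ contains the message from $z$ to $y$. It is therefore a monotone function of the message that a sibling of $y$ sends to $z$, with slope at least $C^{-1}|\theta_y|$ in absolute value. The latter message is independent of $r_z$ and of all the other inputs of $h$. Averaging over it first, we get $\E[\theta_y^2r_z^2h^2]\geq C^{-1}\E\theta^4\,\E r_z^2$. Thus
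\[
I_{n+1}-I_n\geq C^{-1}W_{n-1}\geq C^{-2}I_n .
\]
So $I_n$ and $W_n$ grow geometrically, and eq.~(\ref{unst}) is proved.

\subsection{The Equilibrium Fields Do Not Vanish}
\label{sec:nonzero}

As a first application we show that under $\mu$ all messages are non-zero almost surely. Suppose that $j$ of the $d$ messages entering a site are non-zero. By eq.~(\ref{cav}), the couplings around the site have a density given the entering cavity fields, so there are no accidental cancellations. The number of non-zero outgoing messages is thus $0$ if $j=0$, $d-1$ if $j=1$, and $d$ if $j\geq2$.

By invariance, this number has the same mean as $j$. Since $d\geq3$, this forces $j\in\{0,d\}$. Hence either all the messages on the tree vanish or none does.

The first event is invariant, and the product law of the couplings is ergodic under the automorphisms of the tree. If the event had positive probability, the couplings conditioned on it would still be independent with law $p$. Each branch would then be replica symmetric with $\mm=\delta_0$, and eq.~(\ref{unst}) would contradict eq.~(\ref{stab}).

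By eq.~(\ref{cav}) we conclude that $t_a\neq0$ almost surely under $\E_0$ as well. In particular, $t\cdot t$ is bounded away from zero in probability.

\section{The Reweighing Factor Is Not Stationary}
\label{sec:rho}

In this section we assume (\ref{stat}) and deduce that the equilibrium states are replica symmetric.

\subsection{Reduction to Four Terminals}

Fix $t$ with non-zero components for which (\ref{stat}) holds. We keep terminals $1,2$ at the first inner site and $3,4$ at the second, and set the couplings of the other terminals to zero.

For each of these other terminals, $\nabla m_a$ has a single non-zero component, $\partial m_a/\partial\theta_a=(1-t_a^2)m_{i(a)}$. So the determinant (\ref{V}) factorizes. The inner magnetizations $m_{i(a)}$ are analytic in the five remaining couplings and are not identically zero. Therefore the $5\times5$ determinant for the four terminals vanishes identically. In other words, $\rho$ is constant along every curve on which $m_1,\dots,m_4$ are constant and have independent gradients.

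Let $\theta_0$ be the central coupling and $\omega_a=\theta_at_a$. Then
\[
Z_\vartheta(t)=(1+\omega_1\omega_2)(1+\omega_3\omega_4)+\theta_0(\omega_1+\omega_2)(\omega_3+\omega_4).
\]
Since $m_a=t_a+(1-t_a^2)\,\partial_{t_a}\ln Z_\vartheta$, fixing $m_a$ is the same as fixing $o_a=\omega_a\partial_{\omega_a}\ln Z_\vartheta$. For small $\omega$,
\begin{equation}
o_1=\omega_1\big[\omega_2+\theta_0(\omega_3+\omega_4)\big]+O(\omega^4),
\label{o}
\end{equation}
and similarly for the other terminals. Below we check the rank of the gradients on the leading term, in the variables $(\omega/w,\theta_0)$ with $w$ a small scale. This suffices for small $w\neq0$, because full rank is an open condition.

\subsection{An Edge That Carries No Message}

The first curve is $\omega=(w,-w,w,-w)$ with $\theta_0\in[\frac14,\frac12]$. Here $Z_\vartheta(t)=(1-w^2)^2$, and the $o_a$ do not depend on $\theta_0$.

Consider a variation $\delta\omega$ that fixes the leading terms (\ref{o}). The differences $o_1-o_2$ and $o_3-o_4$ give $\delta\omega_3+\delta\omega_4=0$ and $\delta\omega_1+\delta\omega_2=0$. Then $o_1$ and $o_3$ give $\delta\omega_1=\delta\omega_2$ and $\delta\omega_3=\delta\omega_4$. So $\delta\omega=0$, the rank is four, and $\rho$ is constant on the curve.

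On the other hand $Z_\vartheta(\pi)$ is affine in $\theta_0$. Its slope is a non-zero multiple of
\[
X=\big\langle(t_2\sigma_1-t_1\sigma_2)(t_4\sigma_3-t_3\sigma_4)\big\rangle .
\]
The condition $\partial^2\rho/\partial\theta_0^2=0$ reads $\E_0[X^2/Z_\vartheta(\pi)^3\,|\,t]=0$. Thus $X=0$ almost surely.

At finite $N$ the average of $X^2$ over four independent elements of $F$ is
\[
4\,\Big\langle\big[(t\cdot t)(\sigma^1\cdot\sigma^2)-(t\cdot\sigma^1)(t\cdot\sigma^2)\big]^2\Big\rangle ,
\]
and so this quantity tends to zero. Put $f(\sigma)=t\cdot\sigma/t\cdot t$, which is bounded in probability by section \ref{sec:nonzero}. Then $\sigma^1\cdot\sigma^2=f(\sigma^1)f(\sigma^2)\,t\cdot t+o(1)$ in the Gibbs measure.

We apply eq.~(\ref{ov}) to the Gibbs measure, with the number $f_n=\langle f(\sigma)^n\rangle$. The right side tends to zero. Passing to a subsequence on which the $f_n$ also converge in law, we obtain in the limit
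\begin{equation}
\Big\langle\prod_{a=1}^n\sigma_a\Big\rangle=f_n\prod_{a=1}^nt_a
\label{col}
\end{equation}
for any $n$ distinct terminals. The $f_n$ are the moments of a random law with bounded support.

\subsection{A Tree That Sends No Message}

The second curve is $\omega=(w,w,w,w)$ with $\theta_0=-(1+w^2)/2$, where now $w$ varies. All the $o_a$ vanish on it, since $\partial_{\omega_1}Z_\vartheta=w(1+w^2)+2w\theta_0=0$.

To leading order, a variation that fixes the $o_a$ has $\delta\omega_1=\delta\omega_2$ and $\delta\omega_3=\delta\omega_4$. It also satisfies $\pm(\delta\omega_1-\delta\omega_3)+2w\,\delta\theta_0=0$ for both signs. The kernel is one-dimensional, so the rank is again four, and $\rho$ is constant on the curve for small $w>0$.

By eq.~(\ref{col}),
\[
Z_\vartheta(t)=1-w^4,\qquad Z_\vartheta(\pi)=1+(f_4-2f_2)\,w^4 .
\]
Given $t$, the numbers $f_2$ and $f_4$ are bounded, again by eq.~(\ref{col}). Hence
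\[
\rho=1-w^4\,\E_0[1-2f_2+f_4\,|\,t]+O(w^8).
\]
The coefficient of $w^4$ must vanish. But $1-2f_2+f_4$ is the mean of $(1-f^2)^2$. Thus $f^2=1$, and $f_n=1$ for all even $n$.

Since $Z_\vartheta$ is even, eq.~(\ref{col}) now gives $Z_\vartheta(\pi)=Z_\vartheta(t)$ for every finite tree. By eq.~(\ref{cav}), conditionally on $\mm$ each branch is replica symmetric under $\mu$. Eq.~(\ref{unst}) then says that $\E_\mu[D(\varepsilon)|\mm]$ stays bounded away from zero for almost every $\mm$. As $D$ is monotone in $\varepsilon$, this contradicts eq.~(\ref{stab}). Therefore (\ref{stat}) is false, and the theorem follows from section \ref{sec:flow}. $\square$

\section{Discussion}

We have proved that the annealed number of solutions of the Bethe equations is exponentially large at all $T<T_c$ and for all $k\geq2$. For the couplings considered here, this establishes the central qualitative prediction of the annealed theory of \cite{R}, without the hypotheses of the cavity method and without an expansion in $T_c-T$ or $1/k$. In particular, the replica-symmetric value of the total annealed complexity, which is zero, is wrong throughout the spin glass phase.

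The proof also shows where the excess of solutions comes from. An edge between two sites with vanishing cavity fields is invisible to a given state, but not to the competing states. Its coupling is therefore biased in equilibrium, while the count of solutions has no reason to keep this bias. By eq.~(\ref{lip}) and the stability of the states, the determinant does not oppose the removal of the bias at first order.

The result has definite limits. The constant $\Sigma_0$ comes from a compactness argument. We do not obtain the value of the complexity or the exponent six of \cite{R}, nor do we prove that the equations for the fields $z$ have a non-trivial solution. All solutions are counted, not only the minima of the Bethe free energy. The limit $s\to0$ is taken after $N\to\infty$.

The deformation needs couplings that vary continuously. It applies to $\pm J$ couplings with any non-zero smearing, but our bound is not uniform in the smearing, and the strictly bimodal model remains open. Finally, the flow changes the sample, so the argument gives no lower bound on the quenched complexity.

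\begin{thebibliography}{99}
\bibitem{MP} M. M\'ezard and G. Parisi, Eur. Phys. J. B {\bf 20}, 217 (2001).
\bibitem{R} T. Rizzo, {\it On the complexity of the Bethe lattice spin glass}, cond-mat/0404729.
\bibitem{BM} A. J. Bray and M. A. Moore, J. Phys. C {\bf 13}, L469 (1980).
\bibitem{ABM} T. Aspelmeier, A. J. Bray and M. A. Moore, Phys. Rev. Lett. {\bf 92}, 087203 (2004).
\bibitem{PR} G. Parisi and T. Rizzo, {\it Zero-temperature limit of the SUSY-breaking complexity in diluted spin-glass models}, cond-mat/0411732.
\bibitem{CP} A. Coja-Oghlan and W. Perkins, {\it Spin systems on Bethe lattices}, arXiv:1808.03440.
\bibitem{W} Y. Watanabe, {\it Counting the fixed points of binary belief propagation: generic degree, syzygies, and real solutions}, arXiv:2610.36964.
\bibitem{FMM} Z. Fan, S. Mei and A. Montanari, Ann. Probab. {\bf 49}, 1 (2021).
\bibitem{B} J. Boursier, {\it The Legendre structure of the TAP complexity for the Ising spin glass}, arXiv:2604.20660.
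\bibitem{D} D. S. Dean, {\it Metastable states of spin glasses on random thin graphs}, cond-mat/9912240.
\bibitem{PPR} A. Pagnani, G. Parisi and M. Rati\'eville, {\it Metastable configurations on the Bethe lattice}, cond-mat/0210305.
\bibitem{WF} Y. Watanabe and K. Fukumizu, {\it Graph zeta function in the Bethe free energy and loopy belief propagation}, arXiv:1002.3307.
\bibitem{M} A. Montanari, Eur. Trans. Telecommun. {\bf 19}, 385 (2008).
\bibitem{RT} P. Raghavendra and N. Tan, Proc. 23rd ACM--SIAM Symposium on Discrete Algorithms, 373 (2012).
\bibitem{S} Z. \v{S}id\'ak, J. Amer. Statist. Assoc. {\bf 62}, 626 (1967).
\bibitem{T} D. J. Thouless, Phys. Rev. Lett. {\bf 56}, 1082 (1986).
\bibitem{EKPS} W. Evans, C. Kenyon, Y. Peres and L. J. Schulman, Ann. Appl. Probab. {\bf 10}, 410 (2000).
\end{thebibliography}

\end{document}
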